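# The gluing law for the eta-invariant without deformations

Claude

*Autonomous unpublished manuscript*

**Contents.** 1. Introduction · 2. Generalities · 3. An excision theorem and the gluing law · 4. Proofs

## 1. Introduction

The index of an elliptic operator on a closed manifold is the integral of a local density, which explains its good behaviour under cutting and pasting. The $\eta$-invariant of Atiyah, Patodi, and Singer [APS] has no such density, yet modulo integers it behaves almost as well. Suppose that a closed manifold $M$ is cut along a hypersurface near which a symmetric first order elliptic operator has the form $D=\gamma(\partial_x+A)$. The exponentiated $\eta$-invariants before and after cutting are then related by the *gluing law*

$$\tau(D,M^{\rm cut},T)=(-1)^{\operatorname{ind}A_+}\det(T)\,\tau(D,M). \tag{1.1}$$

Here the unitary operator $T$ on $\ker A$ completes the spectral boundary condition on $M^{\rm cut}$.

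Formula (1.1) is due to Dai and Freed [DF] for Dirac operators, and to Brüning and Lesch [BL] in the generality just stated. Both proofs join two operators by a path and evaluate the derivative of the $\eta$-invariant along it, which calls for the heat asymptotics of nonlocal boundary value problems. We show that no path is needed.

The reason is as follows. If the spectrum is cut off smoothly at height $1/t$, then $\tau$ becomes the ordinary determinant of a unitary operator $f(tD)$, which differs from the identity by an operator of rank $O(t^{-\dim M})$. Given two boundary conditions, finite propagation speed shows that the quotient of the two unitaries depends only on a collar of the boundary, up to $O(t^\infty)$ in operator norm. The same then holds for the quotient of their determinants. So the manifold may be replaced by its collar, where the problem is an ordinary differential equation.

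We obtain the gluing law of [BL] in its abstract form (Thm. 3.6) and in both geometric forms (Thms. 3.7, 3.8). The operator need not be of Dirac type, $A$ need not be invertible, and the hypersurface need not separate. The argument also shows that the $\eta$-functions being compared differ by an entire function. Nothing is assumed about nonlocal boundary value problems, not even their self-adjointness. The heat expansions and general variation formulas of [BL] are neither used nor reproved, and, as there, the law is one modulo $\mathbb Z$.

Section 2 relates $\eta$-functions to finite determinants and describes earlier work. Section 3 contains the results and the main argument. Four auxiliary statements are verified in Section 4.

## 2. Generalities

Let $B$ be a self-adjoint operator with discrete spectrum such that, counting multiplicities,

$$\#\{\lambda\in\operatorname{spec}B:\ |\lambda|\le\Lambda\}=O(\Lambda^n),\qquad \Lambda\to\infty. \tag{2.1}$$

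The series $\eta(B;s)=\sum_{\lambda\ne0}(\operatorname{sgn}\lambda)|\lambda|^{-s}$ converges for $\operatorname{Re}s>n$. If it continues meromorphically to $\mathbb C$, we let $\eta(B)$ be its constant Laurent coefficient at $0$ and put

$$\xi(B)=\tfrac12\big(\eta(B)+\dim\ker B\big),\qquad \tau(B)=e^{2\pi i\,\xi(B)}.$$

For a bounded, measurable, odd function $g$ of compact support, termwise integration gives

$$\int_0^\infty t^{s-1}\operatorname{tr}g(tB)\,dt=\mathcal Mg(s)\,\eta(B;s),\qquad \operatorname{Re}s>n, \tag{2.2}$$

where $\mathcal Mg(s)=\int_0^\infty t^{s-1}g(t)\,dt$.

By a *cut-off* we mean a real even function $\rho\in C_0^\infty(\mathbb R)$ with $\rho=1$ near $0$. Given a cut-off, we set

$$\xi_t(B)=\tfrac12\Big(\dim\ker B+\sum_{\lambda\neq0}(\operatorname{sgn}\lambda)\,\rho(t\lambda)\Big),\qquad 
f(\lambda)=\begin{cases}e^{i\pi\rho(\lambda)},&\lambda\ge0,\\ e^{-i\pi\rho(\lambda)},&\lambda<0.\end{cases}$$

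The sign function jumps at $0$ but $f$ does not, since $f=-1$ near $0$. Thus $f-1\in C_0^\infty(\mathbb R)$ and $|f|=1$. For $t>0$ the operator $f(tB)$ is unitary, and

$$\det f(tB)=e^{2\pi i\,\xi_t(B)},\qquad \operatorname{rank}\big(f(tB)-I\big)=O(t^{-n})\quad(t\to0). \tag{2.3}$$

We take determinants only of unitaries $G$ for which $G-I$ has finite rank. Any finite collection of these acts as the identity on the orthogonal complement of a common finite-dimensional subspace. Hence $\det G$ is multiplicative, $\operatorname{rank}(G-I)$ is subadditive, and diagonalizing $G$ shows that

$$|\det G-1|\le\operatorname{rank}(G-I)\,\|G-I\|. \tag{2.4}$$

We write $O(t^\infty)$ for a quantity which is $O(t^k)$ as $t\to0+$ for every $k$.

**Lemma 2.1.** *Let $B_j$ be finitely many operators satisfying (2.1), and let $\varepsilon_j=\pm1$. Suppose that for every cut-off*

$$\prod_j\big(\det f(tB_j)\big)^{\varepsilon_j}=1+O(t^\infty).$$

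*Then $F(s)=\sum_j\varepsilon_j\,\eta(B_j;s)$ extends to an entire function, and*

$$F(0)+\sum_j\varepsilon_j\dim\ker B_j\in2\mathbb Z.$$

**Proof.** Put $\delta(t)=\sum\varepsilon_j\xi_t(B_j)$ and $d=\sum\varepsilon_j\dim\ker B_j$. By (2.3), the distance from $\delta(t)$ to $\mathbb Z$ is $O(t^\infty)$. Since $\delta$ is continuous on $(0,\infty)$, there is a fixed integer $k$ with $\delta(t)=k+O(t^\infty)$.

The function $2\delta(t)-d$ vanishes for large $t$. Its Mellin transform is therefore $(2k-d)/s+E(s)$, with $E$ entire. By (2.2) with $g=\rho\cdot\operatorname{sgn}$,

$$R(s)F(s)=2k-d+sE(s),\qquad R(s):=s\,\mathcal M\rho(s)=-\int_0^\infty t^s\rho'(t)\,dt.$$

Now $R$ is entire and $R(0)=1$. So $F$ is meromorphic, it is holomorphic wherever $R\ne0$, and $F(0)+d=2k$. Finally, for any given $s_0$ we have $R(s_0)\ne0$ if $-\rho'|_{(0,\infty)}$ is nonnegative and supported close enough to $1$. As $F$ does not depend on $\rho$, it has no poles. ∎

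We turn to earlier work. The dependence of $\tau$ on the boundary condition on $\ker A$ was determined by Lesch and Wojciechowski [LW] and by Müller [M1]. The computation on an interval in Lemma 3.4 below is that of [LW]. Gluing formulas were obtained by stretching the collar in [W1, W2, M2], and by means of a surgery calculus in [MM, HMM].

Bunke [B] introduced the comparison of four operators, one of them on a cylinder, and used finite propagation speed. He patches sections together by an isometry, after which the operators to be compared differ by a perturbation of order zero. Dai and Freed [DF] simplified this by means of a symmetry which makes the variation of $\tau$ under the perturbation vanish. Theirs is the simplest rigorous proof known to us, and the one closest to ours. It consists of the patching isometry, a variation formula for boundary value problems with the heat kernel analysis behind it, and a computation on the cylinder. We keep Bunke's idea of a four-term comparison, but of these three steps only the last remains.

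Following an idea of Vishik [V], Brüning and Lesch rotate the transmission condition into the spectral one. They compute the variation from an explicit heat kernel, the expansion theorem of Grubb and Seeley [GS], and the vanishing of the noncommutative residue on idempotents. The family (3.6) and the symmetry $\mu$ used below are theirs. The integer left open by the gluing law was later identified by Kirk and Lesch [KL], building on [BL]; see also Loya and Park [LP].

The link between $\eta$-invariants and unitary functions of $tD$ is also known. It appears in terms of winding numbers in Keswani's work on homotopy invariance [K], and Melrose and Rochon [MR] interpret $\tau$ as a determinant. In Yonekura's path integral derivation of (1.1) [Y], $\tau$ arises from a formal determinant of a Cayley transform. Localizing functions of an operator by the wave equation is the method of [C] and [CGT]. What we have not found elsewhere is the proof of Theorem 3.3, in which the multiplicativity of the determinant takes the place of a variation formula.

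## 3. An excision theorem and the gluing law

Let $X$ be a compact Riemannian manifold of dimension $n$ with boundary $Y$, let $S\to X$ be a hermitian vector bundle, and let $D$ be a symmetric elliptic differential operator of first order on $S$. We assume that the metrics are products near a collar $Z=[0,\ell]\times Y$, so that $L^2(S|Z)=L^2([0,\ell],H)$ with $H=L^2(S|Y)$. We also assume that there

$$D=\gamma(\partial_x+A),\qquad \gamma^2=-I,\quad\gamma^*=-\gamma,\quad\gamma A+A\gamma=0. \tag{3.1}$$

Here $\gamma$ is a bundle automorphism and $A$ is a self-adjoint elliptic operator of first order on $Y$. The space $H$ is the orthogonal sum of the finite-dimensional spaces $H_\nu=\ker(|A|-\nu)$, each of which is invariant under $\gamma$ and $A$.

Call an orthogonal projection $P$ in $H$ *admissible* if it preserves every $H_\nu$, if $\gamma P=(I-P)\gamma$, and if there is $c\in[0,1)$ with

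$$\langle Av,v\rangle\le c\,\nu\,|v|^2\qquad\text{for all }\nu\text{ and all }v\in H_\nu\cap\ker P. \tag{3.2}$$

This slightly weakens the axioms for generalized Atiyah–Patodi–Singer conditions in [BL]. Let $D_P$ be the operator $D$ on the domain $\{u\in H^1(X,S):Pu(0)=0\}$.

**Proposition 3.1.** *If $P$ is admissible, then $D_P$ is self-adjoint, has discrete spectrum, and satisfies (2.1).*

The collar $Z$ is itself a manifold of the kind considered, with data $(-\gamma,-A)$ at the end $x=\ell$. If $Q$ is admissible for $(\gamma,A)$, then $I-Q=\gamma Q\gamma^*$ is admissible for $(-\gamma,-A)$. Hence Proposition 3.1 also applies to

$$C_{P,Q}:=\gamma(\partial_x+A)\ \text{ on }Z,\qquad Pu(0)=0,\quad (I-Q)u(\ell)=0.$$

Fix admissible projections $P_1,P_2,Q$, and abbreviate $D_j=D_{P_j}$, $C_j=C_{P_j,Q}$. Let $p$ be multiplication by the characteristic function of $[0,\ell/2]\times Y$ in $L^2(S)$, and let $q=I-p$. For bounded operators depending on $t$, the sign $\approx$ means that the difference is $O(t^\infty)$ in operator norm. Finite propagation speed gives the following.

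**Lemma 3.2.** *Let $g\in C_0^\infty(\mathbb R)$, and extend $g(tC_j)$ by zero from $L^2(S|Z)$ to $L^2(S)$. Then*

$$g(tD_1)q\approx g(tD_2)q,\qquad g(tC_1)q\approx g(tC_2)q,\qquad g(tD_j)p\approx g(tC_j)p\quad(j=1,2).$$

We come to the main step.

**Theorem 3.3 (Excision).** *The function*

$$F(s)=\eta(D_2;s)-\eta(D_1;s)-\eta(C_2;s)+\eta(C_1;s)$$

*is entire, and*

$$F(0)+\dim\ker D_2-\dim\ker D_1-\dim\ker C_2+\dim\ker C_1\in2\mathbb Z.$$

*In particular, if three of the four $\eta$-functions are meromorphic in $\mathbb C$, then so is the fourth, and*

$$\frac{\tau(D_2)}{\tau(D_1)}=\frac{\tau(C_2)}{\tau(C_1)}. \tag{3.3}$$

**Proof.** Choose a cut-off, put $g=f-1$, and consider the unitaries $U_j=I+g(tD_j)$ and $V_j=I+g(tC_j)$ in $L^2(S)$. By Lemma 3.2,

$$U_1q\approx U_2q,\qquad V_1q\approx V_2q,\qquad U_jp\approx V_jp. \tag{3.4}$$

Let $W=U_1^*U_2$. The first relation gives $Wq\approx U_1^*U_1q=q$ and $qW=(U_1q)^*U_2\approx(U_2q)^*U_2=q$. Therefore

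$$U_1^*U_2=qW+pWq+pWp\approx q+(U_1p)^*(U_2p).$$

In the same way, the second relation gives

$$V_1^*V_2\approx q+(V_1p)^*(V_2p).$$

By the third relation in (3.4), the two right hand sides agree up to $O(t^\infty)$. Hence

$$G:=V_2^*V_1U_1^*U_2\approx I.$$

By (2.3), $G-I$ has rank $O(t^{-n})$, so (2.4) yields

$$\frac{\det f(tD_2)\,\det f(tC_1)}{\det f(tD_1)\,\det f(tC_2)}=\det G=1+O(t^\infty).$$

Now apply Lemma 2.1. ∎

Next we introduce the boundary conditions of [BL, Thm. 3.9]. Suppose that $\kappa$ and $\mu$ are unitary operators in $H$ which preserve the domain of $A$, and that

$$\kappa^2=I,\qquad \gamma,\ A,\ \kappa,\ \mu\ \text{ anticommute pairwise}. \tag{3.5}$$

(In [BL], $\kappa$ is called $\tau$. It is also assumed there that $\kappa,\mu$ are pseudodifferential and that $\mu^2=-I$, which we do not need.) Put $K=\ker A$ and $K^\pm=K\cap\ker(\gamma\mp i)$. These two spaces are interchanged by $\kappa$, so they have the same dimension. For $|\theta|<\pi/2$ and a unitary map $T:K^+\to K^-$ define

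$$P(\theta,T)=\tfrac12(I+J),\qquad 
J=\begin{cases}\cos2\theta\,\operatorname{sgn}A-\sin2\theta\;\kappa&\text{on }K^\perp,\\[1mm] \begin{pmatrix}0&T^*\\T&0\end{pmatrix}&\text{on }K^+\oplus K^-.\end{cases} \tag{3.6}$$

For $\theta=0$ this is the Atiyah–Patodi–Singer projection $P_{>0}(A)$, completed on $\ker A$ by means of $T$.

These projections are admissible. Indeed, $J$ is a self-adjoint involution which preserves each $H_\nu$ and anticommutes with $\gamma$. On $K^\perp$ we have $J\operatorname{sgn}A+(\operatorname{sgn}A)J=2\cos2\theta$. So if $v\in H_\nu$ and $Jv=-v$, then $\langle Av,v\rangle=-\nu\cos2\theta\,|v|^2$, and (3.2) follows since $-\cos2\theta<1$. We write $D_{\theta,T}$ for $D_{P(\theta,T)}$.

On the collar the answer is explicit.

**Lemma 3.4.** *Let $C=C_{P,Q}$ with $P=P(\theta,T)$ and $Q=P(0,T_0)$. Then $\eta(C;s)$ is entire and $\tau(C)=\det(T_0^{-1}T)$.*

The next fact is well known (cf. [M1, GS]). It serves only to give each $\tau$ a meaning of its own, and it is not needed for (1.1). We include a short proof.

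**Lemma 3.5.** *Let $P$ be admissible and equal to $P_{>0}(A)$ on $(\ker A)^\perp$. Then $\eta(D_P;s)$ is meromorphic in $\mathbb C$.*

**Theorem 3.6 (Gluing Law).** *Assume (3.1) and (3.5). For $|\theta|<\pi/2$ and unitary maps $T,T_0:K^+\to K^-$, the function $\eta(D_{\theta,T};s)-\eta(D_{0,T_0};s)$ is entire, and*

$$\tau(D_{\theta,T})=\det(T_0^{-1}T)\,\tau(D_{0,T_0}).$$

*In particular, $\xi(D_{\theta,T})$ mod $\mathbb Z$ does not depend on $\theta$.*

**Proof.** Apply Theorem 3.3 with $P_1=Q=P(0,T_0)$ and $P_2=P(\theta,T)$. By Lemma 3.4, both $\eta(C_j;s)$ are entire, $\tau(C_1)=1$, and $\tau(C_2)=\det(T_0^{-1}T)$. Thus all the functions $\eta(D_{\theta,T};s)$ differ by entire functions. One of them is meromorphic by Lemma 3.5, hence all are, and (3.3) is the asserted formula. ∎

**Remark.** In [BL] the collar may be given abstractly, by an isometry onto $L^2([0,1],H)$ under which cut-off functions of $x$ correspond to smooth functions on the manifold, and $\gamma$ may be any bounded operator satisfying (3.1). The proofs of 3.1–3.4 use no more than this, if "$u\in H^1$" is read on the collar as "$u,\partial_xu,Au\in L^2$". So in that setting, too, the $\eta$-functions differ by entire functions, and the formula holds as soon as one of its two sides is defined.

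Now let $M$ be a closed Riemannian manifold, and let $D$ be a symmetric elliptic differential operator of first order on a hermitian bundle $S\to M$. It is classical that the $\eta$-function of its closure is meromorphic in $\mathbb C$ and regular at $0$ ([APS], [G, Sec. 3.8]). We denote the invariants by $\xi(D,M)$ and $\tau(D,M)$. Let $N\subset M$ be a closed hypersurface with a product neighbourhood $(-1,1)\times N$ on which (3.1) holds. From here to the end of this section, $\gamma$, $A$, $K^\pm$ refer to $N$. The part $A_+$ of $A$ mapping $\ker(\gamma-i)$ to $\ker(\gamma+i)$ has index $\dim K^+-\dim K^-$.

Cutting $M$ along $N$ produces a manifold $X=M^{\rm cut}$ with boundary $N\sqcup N$. Writing a section near the cut as $(u(x),u(-x))$, $x\ge0$, we obtain (3.1) and (3.5) on $X$ with

$$\tilde\gamma=\begin{pmatrix}\gamma&0\\0&-\gamma\end{pmatrix},\quad 
\tilde A=\begin{pmatrix}A&0\\0&-A\end{pmatrix},\quad 
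\kappa=\begin{pmatrix}0&I\\I&0\end{pmatrix},\quad 
\mu=\begin{pmatrix}0&I\\-I&0\end{pmatrix}.$$

Here $\tilde K^+=K^+\oplus K^-$ and $\tilde K^-=K^-\oplus K^+$. The unitary maps $\tilde K^+\to\tilde K^-$ are thus the maps $\kappa T$, with $T$ a unitary operator on $K^+\oplus K^-$. We put

$$\tau(D,M^{\rm cut},T):=\tau(D_{0,\kappa T}).$$

**Theorem 3.7.** *For every unitary operator $T$ on $K^+\oplus K^-$,*

$$\tau(D,M^{\rm cut},T)=(-1)^{\operatorname{ind}A_+}\det(T)\,\tau(D,M).$$

*Moreover, for $|\theta|<\pi/2$, the function $\eta(D_{\theta,\kappa T};s)$ differs from the $\eta$-function of $D$ on $M$ by an entire function. In particular, it is regular at $0$.*

**Proof.** By (3.6), $P(\pi/4,-\kappa)=\frac12(I-\kappa)$. The corresponding boundary condition is $u(0+)=u(0-)$, so $D_{\pi/4,-\kappa}$ is $D$ with domain $H^1(M,S)$. Theorem 3.6 now gives the second assertion, together with

$$\tau(D_{0,\kappa T})=\det(-T)\,\tau(D_{0,-\kappa})=\det(-T)\,\tau(D,M).$$

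Finally, $\dim K^++\dim K^-\equiv\operatorname{ind}A_+$ mod $2$. ∎

This contains [BL, Thms. 3.10 and 3.12]. Suppose finally that $N$ separates $M$ into $M_+\supset[0,1)\times N$ and $M_-\supset(-1,0]\times N$, with boundary data $(\gamma,A)$ and $(-\gamma,-A)$. Unitary maps $T_\pm:K^\pm\to K^\mp$ define Atiyah–Patodi–Singer conditions on $M_\pm$, by (3.6) with $\theta=0$. The invariants $\xi(D,M_\pm,T_\pm)$ and $\tau(D,M_\pm,T_\pm)$ exist by Lemma 3.5. Following [LW] and [B], put

$$m(T_+,T_-)=-\frac1\pi\sum_{\substack{\beta\in(-\pi,\pi)\\ e^{i\beta}\in\operatorname{spec}(-T_-T_+)}}\beta ,$$

where eigenvalues are counted with multiplicity.

**Theorem 3.8.** *We have $\tau(D,M_+,T_+)\,\tau(D,M_-,T_-)=\det(-T_-T_+)\,\tau(D,M)$. Equivalently, modulo $\mathbb Z$,*

$$\xi(D,M)\equiv\xi(D,M_+,T_+)+\xi(D,M_-,T_-)+\tfrac12m(T_+,T_-)+\tfrac12\dim\ker(I-T_-T_+).$$

**Proof.** The direct sum of the two boundary value problems is $D_{0,\kappa T}$ with $T=\begin{pmatrix}0&T_-\\T_+&0\end{pmatrix}$. Here $\operatorname{ind}A_+=0$ and $\det T=\det(-T_-T_+)$, so Theorem 3.7 gives the first formula. The second follows by taking logarithms, the last term coming from the eigenvalue $-1$ of $-T_-T_+$. ∎

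**Remark.** This is [BL, Thm. 3.11], except that the last term is not displayed there. It vanishes if the two Lagrangian subspaces of $\ker A$ defined by $T_\pm$ are transversal, but with the above definition of $m$ it is needed in general. For example, take $D=i\partial_x$ on a circle, cut at two points, with $T_\pm=1$. Both arcs then carry antiperiodic conditions, so $\xi(D,M_\pm,T_\pm)=0$ and $m=0$, whereas $\xi(D,M)=\frac12$.

## 4. Proofs

We return to the manifold $X$ and the notation of (3.1).

**Proof of Proposition 3.1.** For $u,w\in H^1(X,S)$, Green's formula reads

$$(Du,w)-(u,Dw)=-\langle\gamma u(0),w(0)\rangle.$$

Since $\gamma$ maps $\ker P$ onto $\operatorname{im}P$, the operator $D_P$ is symmetric.

Let $u\in\mathcal D(D_P^*)$, and let $\phi(x)$ be smooth, equal to $1$ near $0$ and to $0$ near $\ell$. By interior elliptic regularity, $(1-\phi)u\in\mathcal D(D_P)$. Replacing $u$ by $\phi u$, we may therefore assume that $u$ is supported in $[0,\ell)\times Y$.

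Put $w=D_P^*u$, and let $u_\nu,w_\nu$ be the components in $L^2([0,\ell],H_\nu)$. Testing against $C_0^\infty((0,\ell),H_\nu)$ gives $\gamma(u_\nu'+Au_\nu)=w_\nu$, so $u_\nu\in H^1([0,\ell],H_\nu)$. Testing against $\phi(x)v$ with $v\in H_\nu\cap\ker P$ then gives $\langle\gamma v,u_\nu(0)\rangle=0$. This means that $Pu_\nu(0)=0$.

Set $e_\nu=\|u_\nu'\|^2+\nu^2\|u_\nu\|^2$. We have $\nu|u_\nu(0)|^2=-2\nu\operatorname{Re}(u_\nu',u_\nu)\le e_\nu$. Hence, by (3.2),

$$\|w_\nu\|^2=\|u_\nu'+Au_\nu\|^2=e_\nu-\langle Au_\nu(0),u_\nu(0)\rangle\ge(1-c)\,e_\nu .$$

Summing over $\nu$ shows that $\partial_xu$ and $Au$ lie in $L^2$. As $A$ is elliptic, $u\in H^1$, and $Pu(0)=0$ because this holds in each $H_\nu$. Thus $D_P$ is self-adjoint.

By the closed graph theorem, $\|u\|_{H^1}\le b\,(\|u\|+\|Du\|)$ on $\mathcal D(D_P)$, for some constant $b$. So the spectrum is discrete, by Rellich's theorem. On the span of the eigensections with $|\lambda|\le\Lambda$ we have $\|u\|_{H^1}\le b(1+\Lambda)\|u\|$. By the min–max principle, the dimension of this span is at most the number of Neumann eigenvalues $\le b^2(1+\Lambda)^2$ of a connection Laplacian on $S$. That number is $O(\Lambda^n)$ by Weyl's estimate. ∎

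**Proof of Lemma 3.2.** We first show that, for $|r|\le\ell/8$,

$$e^{irD_1}q=e^{irD_2}q,\qquad e^{irC_1}q=e^{irC_2}q,\qquad e^{irD_j}p=e^{irC_j}p, \tag{4.1}$$

the second identity being understood in $L^2(S|Z)$. We take $r\ge0$; for $r\le0$ the same argument applies to $-D$.

Choose a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,\ell/2]$ and $\chi=1$ on $[5\ell/8,\infty)$. Let $h(r,x)$ be either $\chi(x-r)$ or $\chi(\ell-x-r)$. For $0\le r\le\ell/8$ both functions are constant on $x\ge3\ell/4$, and we extend them to $X$ by that constant. Both satisfy $\partial_rh=-|\partial_xh|$. Multiplication by $h$ preserves $\mathcal D(D_j)$, and $[D,h]=\gamma\,\partial_xh$. Hence, for $v\in\mathcal D(D_j)$ and $w(r)=e^{irD_j}v$,

$$\frac d{dr}(hw,w)=\big((\partial_rh-i\gamma\,\partial_xh)w,w\big)\le0,$$

because $i\gamma$ is a self-adjoint involution. As $h\ge0$, it follows that if $hw$ vanishes at $r=0$, then it vanishes for $0\le r\le\ell/8$.

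Now let $v$ be smooth, with compact support in the interior of $X$.

If $v=qv$, we use $h=\chi(\ell-x-r)$ and find that $w(r)=e^{irD_1}v$ vanishes on $x\le\ell/4$. Thus $w(r)\in\mathcal D(D_2)$ and $w'=iD_2w$, which forces $w(r)=e^{irD_2}v$. The same argument works on $Z$ for $C_1$ and $C_2$, which have the same boundary condition at $x=\ell$.

If $v=pv$, we use $h=\chi(x-r)$ and find that $w(r)=e^{irD_j}v$ is supported in $[0,3\ell/4]\times Y$. Thus $w(r)\in\mathcal D(C_j)$ and $w'=iC_jw$, so $w(r)=e^{irC_j}v$.

Such sections $v$ are dense in the ranges of $q$ and $p$, respectively, and (4.1) follows.

Finally, for any self-adjoint operator $B$,

$$g(tB)=\frac1{2\pi}\int_{\mathbb R}\hat g(y)\,e^{ityB}\,dy .$$

Since $\hat g$ is rapidly decreasing, the region $|y|>\ell/(8t)$ contributes $O(t^\infty)$ in norm. On the remaining interval we apply (4.1) with $r=ty$. ∎

**Proof of Lemma 3.4.** The operator $C$ and both boundary conditions respect the decomposition $H=K^\perp\oplus K$.

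Consider $K^\perp$ first. By (3.5), the unitary $\gamma\mu$ anticommutes with $\gamma$ and commutes with $A$ and $\kappa$. It therefore preserves both boundary conditions and anticommutes with $C$, so this part of the spectrum is symmetric. It also does not contain $0$. Indeed, for $\nu>0$ the $H_\nu$-component of an element of $\ker C$ has the form $e^{-xA}v$. The condition at $\ell$ gives $Av=\nu v$, and so $\kappa v\perp v$. The condition at $0$ then gives

$$0=\langle Pv,v\rangle=\cos^2\theta\,|v|^2,$$

whence $v=0$. Thus $K^\perp$ contributes neither to $\eta(C;s)$ nor to $\ker C$.

On $K=K^+\oplus K^-$ the eigenvalue equation $\gamma u'=\lambda u$ has the solutions $u_\pm(x)=e^{\mp i\lambda x}u_\pm(0)$. The boundary conditions are $u_-(0)=-Tu_+(0)$ and $u_-(\ell)=T_0u_+(\ell)$. Eliminating $u_-$, we obtain

$$-T_0^{-1}T\,u_+(0)=e^{-2i\lambda\ell}\,u_+(0).$$

So each eigenvalue $e^{-2\pi ia}$ of $-T_0^{-1}T$, with $0\le a<1$, contributes the progression $\frac\pi\ell(a+\mathbb Z)$ to the spectrum. For $a>0$ the $\eta$-function of this progression is

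$$(\ell/\pi)^s\big(\zeta(s,a)-\zeta(s,1-a)\big).$$

The Hurwitz function $\zeta(s,a)$ differs from $1/(s-1)$ by an entire function, and $\zeta(0,a)=\frac12-a$. Hence this $\eta$-function is entire, with value $1-2a$ at $0$. For $a=0$ the progression is symmetric and contains $0$ once. In both cases the contribution to $\xi(C)$ is $\frac12-a$. Therefore

$$\tau(C)=\prod_a\big(-e^{-2\pi ia}\big)=\det(T_0^{-1}T).\qquad ∎$$

**Proof of Lemma 3.5.** Let $g\in C_0^\infty(\mathbb R\setminus\{0\})$ be odd and not identically zero, and put $C=C_{P,P}$. The involution $2P-I$ commutes with $A$, $P$, and $p$, and anticommutes with $\gamma$. It therefore anticommutes with $C$, and $\operatorname{tr}(g(tC)p)=0$.

Let $\hat X$ be the double of $X$, with the two copies of $S$ identified along $Y$ by $\gamma$. By (3.1), $D$ on the first copy and $-D$ on the second fit together to a self-adjoint elliptic operator $\hat D$ on $\hat X$ (cf. [BW, Ch. 9]). We extend $p$, $q$, $g(tD_P)$, and $g(tC)$ by zero to the second copy.

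The proof of (4.1) gives $e^{irD_P}q=e^{ir\hat D}q$ for $|r|\le\ell/8$, since these waves vanish near $Y$. Hence

$$g(tD_P)=g(tD_P)p+g(tD_P)q\approx g(tC)p+g(t\hat D)q .$$

All terms have rank $O(t^{-n})$, so $\operatorname{tr}g(tD_P)-\operatorname{tr}(g(t\hat D)q)=O(t^\infty)$. This difference vanishes for large $t$. Its Mellin transform,

$$\mathcal Mg(s)\Big(\eta(D_P;s)-\operatorname{tr}\big(\hat D|\hat D|^{-s-1}q\big)\Big),$$

is therefore entire. So is $\mathcal Mg$, which is not identically zero.

On the closed manifold $\hat X$, the kernel of $\hat De^{-t\hat D^2}$ has a uniform asymptotic expansion on the diagonal in integral powers of $t^{1/2}$ [G, Lemma 1.9.1]. Consequently

$$\operatorname{tr}\big(\hat D|\hat D|^{-s-1}q\big)=\frac1{\Gamma(\frac{s+1}2)}\int_0^\infty t^{(s-1)/2}\operatorname{tr}\big(\hat De^{-t\hat D^2}q\big)\,dt$$

is meromorphic in $\mathbb C$, and hence so is $\eta(D_P;s)$. ∎
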